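\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Cov}{Cov}

\title[Real roots of random trigonometric polynomials]
{A short proof of the asymptotics for the expected number of real roots of
random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Flasche's theorem on the polynomials
\[
X_n(t)=u+\frac1{\sqrt n}\sum_{k=1}^n\bigl(A_k\cos(kt)+B_k\sin(kt)\bigr)
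\]
with i.i.d.\ centered coefficients of variance one: the expected number of
roots in $[a,b]\subseteq[0,2\pi]$ is asymptotic to
$n(b-a)\e^{-u^2/2}/(\pi\sqrt3)$. The proof needs neither a small-ball estimate
with a rate in $n$ nor a functional limit theorem. It rests on Rolle's theorem,
the bivariate central limit theorem, and the fact that the sign changes of a
high derivative of $X_n$ use up nearly all of the $2n$ roots allowed by its
degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $A_1,B_1,A_2,B_2,\ldots$ be independent identically distributed real random
variables such that
\begin{equation}\label{eq:moments}
\E A_1=0,\qquad \E[A_1^2]=1.
\end{equation}
For $u\in\R$ and $n\in\N$ put
\[
X_n(t):=u+\frac1{\sqrt n}\sum_{k=1}^n\bigl(A_k\cos(kt)+B_k\sin(kt)\bigr),
\qquad t\in\R.
\]
We write $N_n[a,b]$ for the number of roots of $X_n$ in $[a,b]$. Each root
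contributes its multiplicity, which is halved if the root is $a$ or $b$. The
zero polynomial is regarded as having no roots. (Some convention is needed when
$u=0$ and $A_1$ has an atom at $0$. The event $X_n\equiv0$ has exponentially
small probability, so any count of order $n$ would serve equally well.) Our
purpose is to give a simple proof of the following result.

\begin{theorem}[Flasche \cite{Fla17}]\label{thm:main}
If \eqref{eq:moments} holds, then for all $u\in\R$ and $0\leq a<b\leq2\pi$,
\[
\lim_{n\to\infty}\frac{\E N_n[a,b]}{n}
=\frac{b-a}{\pi\sqrt3}\exp\left(-\frac{u^2}{2}\right).
\]
\end{theorem}

For Gaussian coefficients, asymptotics of this kind go back to
Dunnage~\cite{Dun66}. Angst and Poly~\cite{AP15} treated $u=0$ under moment and
Cram\'er-type conditions. According to~\cite{Fla17}, the general statement had
been announced by Jamrom without proof.

The difficulty lies in the upper bound. The number of roots in an interval of
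length of order $1/n$ converges in distribution, as Iksanov, Kabluchko and
Marynych~\cite{IKM16} showed for $u=0$. Rare intervals containing very many
roots could nevertheless contribute to the expectation. The proofs known to us
exclude this by a quantitative anti-concentration estimate.
Flasche~\cite{Fla17} uses Fourier inversion to obtain small-ball bounds, with a
polynomial rate in $n$, for $X_n$ and its twentieth derivative. Nguyen and
Vu~\cite{NV22}, and Angst, Nguyen and Poly~\cite{ANP24}, work with Tur\'an-type
inequalities and assume a moment of order greater than two. Angst and
Poly~\cite{AP21}, and recently Angst, Mansanarez, Pham and Poly~\cite{AMPP26},
combine a functional limit theorem with bounds on logarithmic moments, for
symmetric coefficients. These later papers obtain more in other directions:
rates, dependent coefficients, almost sure convergence and heavy tails,
respectively. For Theorem~\ref{thm:main} itself, we show that the
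anti-concentration step can be replaced by a deterministic inequality whose
proof takes a few lines.

\subsection{Method of proof}
We slide a window of length $h=\delta/n$ along the real line and compare the
number of roots in it with the indicator of a sign change between its
endpoints. The argument has two parts.

\medskip\noindent
\textit{Step 1: Bound the roots that sign changes miss.}
Roots can be missed only in windows containing at least two of them. Such
windows are rare (Lemma~\ref{lem:two}), but we must also control how many roots
they hold. By Rolle's theorem, all but $m$ of the roots in a window are
inherited by $X_n^{(m)}$. This derivative has at most $2n$ roots per period, so
the number of its roots that are missed is at most $2n$ minus the number that
are detected. Hence a \emph{lower} bound for the sign changes of $X_n^{(m)}$
gives an \emph{upper} bound for the roots of $X_n$ (Lemma~\ref{lem:key}).

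\medskip\noindent
\textit{Step 2: Count the sign changes of $X_n$ and of $X_n^{(m)}$.}
An indicator is bounded, so the central limit theorem suffices here
(Lemmas~\ref{lem:clt} and~\ref{lem:gauss}). For $X_n$ the count yields the
constant in Theorem~\ref{thm:main}. For $X_n^{(m)}$ it yields about
$2n\sqrt{(2m+1)/(2m+3)}$ sign changes per period, which is nearly $2n$ when $m$
is large. We let $n\to\infty$, then $\delta\downarrow0$, then $m\to\infty$.

\medskip
Most of the ingredients are borrowed. The comparison of roots with sign changes
comes from Erd\H{o}s and Offord~\cite{EO56} and Ibragimov and
Maslova~\cite{IM71}. Step~2 for $X_n$, the argument for Lemma~\ref{lem:two},
and the passage to a derivative by Rolle's theorem all appear in some form
in~\cite{Fla17}, where the derivative serves to improve the small-ball rate.
Averaging over the position of the window is taken from~\cite[Lemma~3]{AP21}.
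That high derivatives have mostly real roots was studied, for Gaussian
coefficients, by Farmer and Yerrington~\cite{FY06}. Reversing a one-sided bound
by means of the total number of roots is an old device; compare~\cite{ET50}.
What we have not found in the literature is Lemma~\ref{lem:key} and its use in
place of anti-concentration. No result of these papers is assumed below.

\medskip\noindent
\textit{Notation.}
Given $h>0$ and a real trigonometric polynomial $f$, let $K_f(t)$ be the number
of roots of $f$ in $[t,t+h]$, counted with multiplicities and with full weight
at the endpoints. Let
\[
S_f(t):=\1\{f(t)f(t+h)<0\}.
\]
Both functions are $2\pi$-periodic, and $0\leq S_f\leq K_f$ by the intermediate
value theorem. Whenever $f$ is $X_n$ or one of its derivatives, we take
$h=\delta/n$ with a fixed $\delta>0$. Finally, $u_0:=u$ and $u_j:=0$ for
$j\geq1$.

\section{Estimate for $K_f-S_f$ on small intervals}

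\subsection{Expectation and covariance}
For $j\in\N_0$ the rescaled derivative $Y_{n,j}:=n^{-j}X_n^{(j)}$ is
\begin{equation}\label{eq:Y}
Y_{n,j}(t)=u_j+\frac1{\sqrt n}\sum_{k=1}^n\Bigl(\frac kn\Bigr)^{j}
\Bigl(A_k\cos\bigl(kt+\tfrac{j\pi}2\bigr)
+B_k\sin\bigl(kt+\tfrac{j\pi}2\bigr)\Bigr).
\end{equation}
By \eqref{eq:moments} it has mean $u_j$ and covariance
\begin{equation}\label{eq:cov}
\Cov[Y_{n,j}(s),Y_{n,j}(t)]
=\frac1n\sum_{k=1}^n\Bigl(\frac kn\Bigr)^{2j}\cos(k(s-t)).
\end{equation}
In particular, $\E[X_n''(s)^2]\leq n^4$ for all $s$.

\subsection{Estimate for the probability of two roots}

\begin{lemma}\label{lem:two}
For all $n\in\N$, $\delta>0$ and $t\in\R$,
\[
\P\bigl(K_{X_n}(t)\geq2\bigr)
\leq\P\bigl(|X_n(t)|\leq\delta^{4/3}\bigr)+\delta^{4/3}.
\]
\end{lemma}

\begin{proof}
If $K_{X_n}(t)\geq2$, then each of $X_n$ and $X_n'$ vanishes somewhere in
$[t,t+h]$. Therefore
\[
|X_n(t)|\leq h\max_{[t,t+h]}|X_n'|\leq h\int_t^{t+h}|X_n''(s)|\D s=:R.
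\]
The Cauchy--Schwarz inequality gives $\E[R^2]\leq h^4n^4=\delta^4$, so
$\P(R>\delta^{4/3})\leq\delta^{4/3}$ by Markov's inequality.
\end{proof}

\subsection{Roots and sign changes}
The following deterministic inequality is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $f$ be a real trigonometric polynomial of degree at most $n$. Then for all
$m\in\N$ and $h>0$,
\[
\int_0^{2\pi}(K_f-S_f)\D t\leq 2nh-\int_0^{2\pi}S_{f^{(m)}}\D t
+(m+1)\int_0^{2\pi}\1\{K_f\geq2\}\D t.
\]
\end{lemma}

\begin{proof}
If $f$ is constant, all three integrals vanish. Otherwise $g:=f^{(m)}$ is not
identically zero. We claim that
\begin{equation}\label{eq:pointwise}
K_f(t)-S_f(t)\leq K_g(t)-S_g(t)+(m+1)\1\{K_f(t)\geq2\}
\end{equation}
whenever $f(t)f(t+h)\neq0$, hence for almost all $t$.

If $K_f(t)\leq1$, the window contains either no root or one simple interior
root. In both cases the left-hand side is $0$, while the right-hand side is
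nonnegative. If $K_f(t)\geq2$, then $m$ applications of Rolle's theorem (with
multiplicities) give
\[
K_f(t)\leq K_g(t)+m\leq K_g(t)-S_g(t)+m+1.
\]
This proves \eqref{eq:pointwise}.

Since $\e^{\mathrm{i}nt}g(t)$ is a nonzero polynomial of degree at most $2n$ in
$\e^{\mathrm{i}t}$, the function $g$ has at most $2n$ roots per period, counted
with multiplicities. A root $x$ lies in $[t,t+h]$ exactly when $t\in[x-h,x]$.
Hence $\int_0^{2\pi}K_g\D t\leq2nh$, and the lemma follows by integrating
\eqref{eq:pointwise}.
\end{proof}

\section{The related Gaussian vector}

\subsection{Convergence to the Gaussian case}
We use the Lindeberg--Feller theorem \cite[Proposition~2.27]{vdV98}: for each
$n$ let $\xi_{n,1},\ldots,\xi_{n,k_n}$ be independent centered random vectors
in $\R^2$. If $\sum_k\Cov[\xi_{n,k}]\to\Sigma$ and
$\sum_k\E[|\xi_{n,k}|^2\1\{|\xi_{n,k}|>\varepsilon\}]\to0$ for every
$\varepsilon>0$, then $\sum_k\xi_{n,k}$ converges in distribution to
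$N(0,\Sigma)$.

For $j\in\N_0$ and $\delta>0$, let $(Z,Z')$ be a Gaussian vector whose
components have mean $u_j$, variance $r_j(0)$ and covariance $r_j(\delta)$,
where
\[
r_j(\delta):=\int_0^1x^{2j}\cos(\delta x)\D x.
\]
Put $p_j(\delta):=\P(ZZ'<0)$.

\begin{lemma}\label{lem:clt}
Fix $j\in\N_0$, $\delta>0$ and $t\in\R$. As $n\to\infty$, the vector
$(Y_{n,j}(t),Y_{n,j}(t+\delta/n))$ converges in distribution to $(Z,Z')$.
Consequently,
\[
\lim_{n\to\infty}\E S_{X_n^{(j)}}(t)=p_j(\delta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, the centered vector is a sum of $2n$ independent terms. Each
is one of the $A_k$, $B_k$ times a deterministic vector of length at most
$\sqrt{2/n}$. The sum in Lindeberg's condition is therefore at most
$4\,\E[A_1^2\1\{|A_1|>\varepsilon\sqrt{n/2}\}]$, which tends to $0$. By
\eqref{eq:cov}, the entries of the covariance matrix are Riemann sums for
$r_j(0)$ and $r_j(\delta)$. This proves the first assertion. The second follows
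because $\P(ZZ'=0)=0$.
\end{proof}

\subsection{The Gaussian case}

\begin{lemma}\label{lem:gauss}
For every $j\in\N_0$,
\[
\lim_{\delta\downarrow0}\frac{p_j(\delta)}{\delta}
=\frac1\pi\sqrt{\frac{2j+1}{2j+3}}\,\e^{-u_j^2/2}.
\]
\end{lemma}

\begin{proof}
The Gaussian variables $U:=(Z+Z')/2$ and $V:=(Z-Z')/2$ are uncorrelated, hence
independent. Their means are $u_j$ and $0$. As $\delta\downarrow0$, their
variances satisfy
\[
\sigma^2=\frac{r_j(0)+r_j(\delta)}2\to\frac1{2j+1},\qquad
\tau^2=\frac{r_j(0)-r_j(\delta)}2\sim\frac{\delta^2}{4(2j+3)}.
\]
Write $V=\tau G$ with $G$ standard normal, and let $q_\delta$ be the density of
$U$. Since $ZZ'=U^2-V^2$,
\[
p_j(\delta)=\P\bigl(|U|<\tau|G|\bigr)
=\tau\,\E\Bigl[|G|\int_{-1}^1q_\delta(\tau|G|y)\D y\Bigr].
\]
For small $\delta$ the densities $q_\delta$ are uniformly bounded, and
$q_\delta(\tau|G|y)$ tends to $\sqrt{(2j+1)/(2\pi)}\,\e^{-u_j^2/2}$ (recall
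that $u_j=0$ unless $j=0$). By dominated convergence and
$\E|G|=\sqrt{2/\pi}$,
\[
\frac{p_j(\delta)}\delta\to\frac1{2\sqrt{2j+3}}\cdot\sqrt{\frac2\pi}\cdot
2\sqrt{\frac{2j+1}{2\pi}}\,\e^{-u_j^2/2},
\]
which is the stated limit.
\end{proof}

\section{Proof of the main result}

\subsection{Approximation by sliding windows}
Fix $m\in\N$ and $\delta>0$, and let $n$ be so large that $h=\delta/n<b-a$. A
root $x$ is counted by $K_{X_n}(t)$ exactly when $t\in[x-h,x]$, so
\[
\int_a^{b-h}K_{X_n}\D t\leq hN_n[a,b]\leq\int_{a-h}^bK_{X_n}\D t.
\]
On the left we use $K_{X_n}\geq S_{X_n}$. On the right we write
$K_{X_n}=S_{X_n}+(K_{X_n}-S_{X_n})$ and note that $[a-h,b]$ is covered by two
periods. Since $0\leq S_{X_n}\leq1$, this gives
\begin{equation}\label{eq:window}
\Bigl|hN_n[a,b]-\int_a^bS_{X_n}\D t\Bigr|
\leq h+2\int_0^{2\pi}(K_{X_n}-S_{X_n})\D t.
\end{equation}

\subsection{Passage to the limit}

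\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:key} into \eqref{eq:window}, divide by $\delta=nh$, take
expectations and apply Lemma~\ref{lem:two}. We obtain
\begin{align*}
\Bigl|\frac{\E N_n[a,b]}n-\frac1\delta\int_a^b\E S_{X_n}(t)\D t\Bigr|
&\leq\frac1n+4-\frac2\delta\int_0^{2\pi}\E S_{X_n^{(m)}}(t)\D t\\
&\quad+\frac{2(m+1)}\delta\int_0^{2\pi}
\Bigl(\P\bigl(|X_n(t)|\leq\delta^{4/3}\bigr)+\delta^{4/3}\Bigr)\D t.
\end{align*}
The three integrands are bounded uniformly in $n$ and $t$, and they converge
pointwise by Lemma~\ref{lem:clt}. The limit of $\P(|X_n(t)|\leq\delta^{4/3})$
is at most $\delta^{4/3}$, because the density of $N(u,1)$ is less than $1/2$.
Dominated convergence thus yields
\[
\limsup_{n\to\infty}
\Bigl|\frac{\E N_n[a,b]}n-(b-a)\frac{p_0(\delta)}\delta\Bigr|
\leq4-4\pi\frac{p_m(\delta)}\delta+8\pi(m+1)\delta^{1/3}.
\]
Now let $\delta\downarrow0$. By Lemma~\ref{lem:gauss} with $j=0$ and $j=m$, and
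the triangle inequality,
\[
\limsup_{n\to\infty}
\Bigl|\frac{\E N_n[a,b]}n-\frac{b-a}{\pi\sqrt3}\,\e^{-u^2/2}\Bigr|
\leq4-4\sqrt{\frac{2m+1}{2m+3}}.
\]
The left-hand side does not depend on $m$, and the right-hand side tends to $0$
as $m\to\infty$.
\end{proof}

\begin{remark}
The proof uses the equality of the distributions only to verify Lindeberg's
condition in Lemma~\ref{lem:clt}. Theorem~\ref{thm:main} therefore holds for
all independent centered coefficients of variance one such that, for every
$\varepsilon>0$,
\[
\frac1n\sum_{k=1}^n\E\bigl[A_k^2\1\{|A_k|>\varepsilon\sqrt n\}
+B_k^2\1\{|B_k|>\varepsilon\sqrt n\}\bigr]\longrightarrow0.
\]
\end{remark}

\end{document}
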